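# A short proof of the exponential bound for the 2D Boussinesq equations with zero diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kukavica and Wang proved that the $H^2\times H^1$ norm of a solution of the viscous, non-diffusive 2D Boussinesq system grows at most exponentially, on the torus and on bounded domains. On the torus they also proved the uniform bounds $\|\omega\|_{L^\infty}\le C$ and $\|\nabla\omega\|_{L^p}\le Cp^{3/2}$. We derive all of this from the single estimate $\|u_t\|_{L^p}\le Cp^{3/2}$, which we prove by Hilbert space methods. One argument covers all three boundary conditions. It uses no Moser iteration, modified vorticity, commutator estimate or maximal $L^p$ regularity.

## 1. Introduction

We consider

$$u_t-\Delta u+u\cdot\nabla u+\nabla\pi=\rho e_2,\qquad \rho_t+u\cdot\nabla\rho=0,\qquad \operatorname{div}u=0, \tag{1}$$

with vorticity $\omega=\operatorname{curl}u$, in three settings.

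- **(P)** $\Omega=\mathbb T^2$ and $\int u(t)=0$ for all $t$. The remark in Section 3 removes this normalization.
- **(L)** $\Omega\subset\mathbb R^2$ is a smooth bounded domain, and $u\cdot n=\omega=0$ on $\partial\Omega$.
- **(D)** $\Omega\subset\mathbb R^2$ is a smooth bounded domain, and $u=0$ on $\partial\Omega$.

The data $(u_0,\rho_0)$ lie in $H^2\times H^1$, and $u_0$ is divergence-free and satisfies the boundary condition. As in [KW], we study the global solution

$$(u,\rho)\in L^\infty_{\rm loc}([0,\infty);H^2\times H^1),$$

taken weakly continuous in time. For the existence theory see [HKZ, AKZ, DWZZ]. We use no estimate from that theory.

We write $\|\cdot\|_p$ for the $L^p$ norm and $(\cdot,\cdot)$ for the $L^2$ product. Constants $C$ depend only on $\Omega$ and on a bound for $\|u_0\|_{H^2}+\|\rho_0\|_{H^1}$. Any other dependence is shown by a subscript.

**Theorem 1.** *In each of* (P), (L), (D), *for all $t>0$ and $2\le p<\infty$,*

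$$\|u(t)\|_{H^2}\le C,\qquad \|\rho(t)\|_{H^1}\le Ce^{Ct}, \tag{2}$$

$$\|\nabla u(t)\|_\infty\le C(1+t^{-1/4}),\qquad \|u(t)\|_{W^{2,p}}\le C_p(1+t^{1/p-1/2}). \tag{3}$$

*In case* (P), *moreover,*

$$\|\nabla\omega(t)\|_p\le C\sqrt p\,\big(p+t^{1/p-1/2}\big). \tag{4}$$

For $t\ge1$ this gives $\|\omega\|_p\le C$ for all $p\in[2,\infty]$, and $\|\nabla\omega\|_p\le Cp^{3/2}$ on the torus. So Theorem 1 contains every assertion of Theorems 2.1, 4.1 and 5.1 of [KW], with waiting time $t_0=1$.

### Previous results and proofs

Ju [J] proved $\|u\|_{H^2}\le C$ and $\|\rho\|_{H^1}\le Ce^{Ct^2}$. Kukavica and Wang [KW] started from Ju's $H^2$ bound and obtained $Ce^{Ct}$ by three different arguments.

- For (P) they run a Moser-type iteration on $\omega$, pass to a modified vorticity, estimate a commutator, and run a second iteration on the gradient.
- For (L) they combine the first iteration with parabolic $L^p$ regularity.
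- For (D) they use maximal $L^p$ regularity for the time-dependent Stokes system.

For (D), Kukavica, Massatt and Ziane [KMZ] improved the bound to $C_\varepsilon e^{\varepsilon t}$; see also [AKZ, AJ]. These papers again use maximal regularity. Kiselev, Park and Yao [KPY, Proposition 2.4] obtained $\exp(Ct^\alpha)$ with $\alpha<1$ for a class of symmetric data on $\mathbb T^2$ and $\mathbb R^2$, building on the argument of [KW]. I know of no earlier proof of the $p^{3/2}$ bound other than that of [KW].

### What is new

Since $\rho_t=-\operatorname{div}(\rho u)$, the field $u_t$ solves a linear Stokes equation whose force is bounded in $H^{-1}$. The spectral theorem and the Gagliardo–Nirenberg inequality bound the Duhamel integral in $L^p$ by

$$C\sqrt p\int_0^\infty s^{1/p-1}e^{-s/2}\,ds\le Cp^{3/2}.$$

Everything else follows from elliptic regularity at a fixed time. We also reprove Ju's $H^2$ bound, using one differential inequality for $\log(1+\|u_t\|_2^2)$. This replaces the enstrophy estimate, the short-time estimates and the two uses of the uniform Gronwall lemma in [J].

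Some ingredients are borrowed. The energy estimate for $u_t$, with $\rho_t$ written as a divergence, is in [J]. The potential energy is used in [DWZZ, KMZ]. Moving $u_t$ to the right side of a stationary Stokes problem is classical [T].

The shorter proof also gives more. In case (D), the uniform $W^{2,p}$ bound for $p>2$ is described as unknown in [KMZ]. It implies a stretched exponential bound for $\rho$ (Corollary 2), which answers a question posed there.

The paper [KW] also has a separate, super-exponential result on $\mathbb R^2$. For completeness, the appendix corrects and sharpens it. The proof of Theorem 1 does not use the appendix.

## 2. Standard linear facts

Let $H$ be the space of divergence-free $L^2$ fields tangent to the boundary, and let $\mathbb P$ be the orthogonal projection onto $H$. Put $V=H\cap H^1$ in cases (P) and (L), and $V=H\cap H^1_0$ in case (D). On $V$ the norm

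$$\|w\|_V^2=\|w\|_2^2+\|\operatorname{curl}w\|_2^2$$

is equivalent to the $H^1$ norm. Let $B\ge1$ be the self-adjoint operator on $H$ associated with this quadratic form, that is, the identity plus the Stokes operator. Then $\|w\|_V=\|B^{1/2}w\|_2$ and $\|g\|_{V'}=\|B^{-1/2}g\|_2$.

We use four textbook facts.

**(F1) Gagliardo–Nirenberg.** For $2\le p<\infty$,
$$\|w\|_p\le C\sqrt p\,\|w\|_2^{2/p}\|w\|_{H^1}^{1-2/p}.$$

**(F2) Elliptic regularity.** Suppose that $w\in H^2\cap V$ satisfies the boundary condition, and that $-\mathbb P\Delta w=\mathbb Pf$ with $f\in L^p$, $2\le p<\infty$. Then
$$\|w\|_{W^{2,p}}\le C_p(\|f\|_p+\|w\|_2).$$
For (D) see [T, Ch. I, §2]. For (P) and (L), the field $\Delta w=\nabla^\perp\operatorname{curl}w$ already lies in $H$, and the estimate is the $L^p$ theory of the Laplacian applied to the pressure and the stream function. On the torus we also use the Calderón–Zygmund bound $\|\mathbb Pf\|_p\le Cp\|f\|_p$ [S, Ch. II; SW, Ch. VII].

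**(F3) Transport.** We have $\|\rho(t)\|_p=\|\rho_0\|_p$, and
$$\|\nabla\rho(t)\|_2\le\|\nabla\rho_0\|_2\exp\int_0^t\|\nabla u\|_\infty\,ds.$$

**(F4) Linear evolution in Hilbert space** [T, Ch. III, §1]. Given $w(0)\in H$ and $g\in L^2(0,T;V')$, the equation $w_t+Bw=g$ has a unique solution in $C([0,T];H)\cap L^2(0,T;V)$. It is given by Duhamel's formula and satisfies
$$\frac d{dt}\|w\|_2^2+\|w\|_V^2\le\|g\|_{V'}^2.$$

## 3. Proof of Theorem 1

**Step 1. Energy.** By (F1) and (F3), $\|\rho(t)\|_p\le C\sqrt p$. The energy identity is

$$\frac12\frac d{dt}\|u\|_2^2+\|\omega\|_2^2=(\rho,u_2). \tag{5}$$

On the torus, Poincaré's inequality $\|u\|_2\le C\|\omega\|_2$ shows that $\|u\|_2$ stays bounded. On a bounded domain the same is true, because the right side of (5) is the time derivative of the bounded quantity $\int x_2\rho$. Put $m=1+\|u\|_V$. Integrating (5) and using (F1), we have in all cases

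$$\|u\|_2\le C,\qquad \|u\|_4^2\le Cm,\qquad \int_t^{t+1}m^2\,ds\le C. \tag{6}$$

**Step 2. The equation for $v=u_t$.** The momentum equation reads $u_t+Bu=N$ in $V'$, where

$$\langle N,w\rangle=(u+\rho e_2,w)+(u\otimes u,\nabla w).$$

Differentiating in time and using $\rho_t=-\operatorname{div}(\rho u)$ gives

$$v_t+Bv=g,\qquad \langle g,w\rangle=(v,w)+(\rho u,\nabla w_2)+(u\otimes v+v\otimes u,\nabla w). \tag{7}$$

The initial value $v(0)=\mathbb P(\Delta u_0-u_0\cdot\nabla u_0+\rho_0e_2)$ satisfies $\|v(0)\|_2\le C$, and

$$\|g\|_{V'}\le C\big(\|v\|_2+\|\rho u\|_2+\|u\otimes v\|_2\big). \tag{8}$$

To justify the differentiation, note that by (1) both $u$ and $\rho$ are locally Lipschitz in time with values in $L^2$. Hence $N_t=g\in L^\infty_{\rm loc}V'$. If $v$ denotes the solution of $v_t+Bv=N_t$ given by (F4), then $u_0+\int_0^tv$ solves the same linear problem as $u$, and so equals $u$.

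**Step 3. $v$ is bounded in $L^2$, and $u$ in $H^2$.** By (6), $\|v\|_{V'}=\|N-Bu\|_{V'}\le Cm$. Since $\|v\|_2^2\le\|v\|_{V'}\|v\|_V$, it follows that

$$\|v\|_2^3\le Cm\|v\|_2\|v\|_V.$$

By (6), (8), Hölder's inequality and (F1) with $p=4$,

$$\|g\|_{V'}^2\le C\big(\|v\|_2^2+m+m\|v\|_2\|v\|_V\big).$$

Put $y=1+\|v\|_2^2$. These two bounds, (F4) and Young's inequality give

$$y'+\|v\|_V^2+\|v\|_2^3\le C\big(y+m+m\|v\|_2\|v\|_V\big)\le\|v\|_V^2+Cm^2y.$$

Since $y\log y\le\|v\|_2^3+C$, division by $y$ yields

$$(\log y)'+\log y\le Cm^2.$$

Therefore, by (6),

$$\log y(t)\le\log y(0)+C\int_0^te^{s-t}m(s)^2\,ds\le C.$$

Thus $\|v\|_2\le C$. Now (5) gives $\|\omega\|_2^2=(\rho e_2-v,u)\le C$, so $\|u\|_{H^1}\le C$. At each time $u$ solves the stationary problem

$$-\mathbb P\Delta u=\mathbb P(f-v),\qquad f=\rho e_2-u\cdot\nabla u. \tag{9}$$

By (F2) with $p=2$ and (F1),

$$\|u\|_{H^2}\le C(1+\|u\|_4\|\nabla u\|_4)\le C\big(1+\|u\|_{H^2}^{1/2}\big).$$

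Hence $\|u\|_{H^2}\le C$, and in particular $\|u\|_\infty\le C$. Using (8) and (F1) once more, we get

$$\|g\|_{V'}\le C,\qquad \|f\|_p\le C\sqrt p. \tag{10}$$

**Step 4. $v$ is bounded in $L^p$.** For $\lambda\ge1$ and $0\le a\le1$ we have $\lambda^ae^{-s\lambda}\le Cs^{-a}e^{-s/2}$. So the spectral theorem gives

$$\|e^{-sB}g\|_2\le Cs^{-1/2}e^{-s/2}\|g\|_{V'},\qquad \|e^{-sB}g\|_V\le Cs^{-1}e^{-s/2}\|g\|_{V'},$$

as well as $\|e^{-tB}v(0)\|_2\le C$ and $\|e^{-tB}v(0)\|_V\le Ct^{-1/2}$. In Duhamel's formula

$$v(t)=e^{-tB}v(0)+\int_0^te^{-sB}g(t-s)\,ds,$$

apply (F1) to the first term and to the integrand. By (10),

$$\|v(t)\|_p\le C\sqrt p\,\Big(t^{1/p-1/2}+\int_0^\infty s^{1/p-1}e^{-s/2}\,ds\Big)\le C\sqrt p\,\big(t^{1/p-1/2}+p\big). \tag{11}$$

**Step 5. Conclusion.** Apply (F2) to (9), using (10) and (11). This gives the $W^{2,p}$ bound in (3). For $p=4$, the embedding $W^{1,4}\subset L^\infty$ gives $\|\nabla u\|_\infty\le C(1+t^{-1/4})$. Then (F3) gives $\|\rho\|_{H^1}\le Ce^{Ct}$.

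On the torus, (9) says that $\nabla^\perp\omega=v-\mathbb Pf$. Hence

$$\|\nabla\omega\|_p\le\|v\|_p+Cp\|f\|_p\le C\sqrt p\,\big(t^{1/p-1/2}+p\big),$$

which is (4). ∎

**Remark (nonzero means on the torus).** For arbitrary periodic data put $X(t)=\int_0^t\int_{\mathbb T^2}u$. Then

$$u(x+X(t),t)-X'(t),\qquad \rho(x+X(t),t)-\int\rho_0$$

solve (1) and have mean zero. So all the bounds on $\rho$, $\omega$ and the spatial derivatives of $u$ hold with no condition on the means.

## 4. A consequence

**Corollary 2.** *In case* (D), *and in case* (L) *with $\Omega$ simply connected, for every $\alpha>3/4$,*

$$\|\rho(t)\|_{H^1}\le C_\alpha\exp(C_\alpha t^\alpha),\qquad t\ge0.$$

*Proof.* We interpolate as in [KPY, Proposition 2.4]. Since the right side of (5) is the derivative of a bounded quantity, $\int_0^\infty\|\omega\|_2^2\,dt\le C$. In the stated cases $\|\nabla u\|_2\le C\|\omega\|_2$. Let $p>2$ and $\theta=(p-2)/(2p-2)$. For $t\ge1$, the Gagliardo–Nirenberg inequality and (3) give

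$$\|\nabla u\|_\infty\le C_p\|\nabla u\|_2^\theta\|u\|_{W^{2,p}}^{1-\theta}\le C_p\|\omega\|_2^\theta.$$

By Hölder's inequality, $\int_0^t\|\nabla u\|_\infty\,ds\le C+C_pt^{1-\theta/2}$. The exponent tends to $3/4$ as $p\to\infty$. Apply (F3). ∎

## Appendix. The whole plane

**Theorem 3.** *Let $\Omega=\mathbb R^2$. For $t\ge0$,*

$$\|u\|_2\le C(1+t),\qquad \|\nabla u\|_{H^1}\le C(1+t)^{1/2},\qquad \|\nabla\rho\|_2\le Ce^{Ct\log^2(2+t)}.$$

*For $t\ge3$,*

$$\|\omega\|_p\le Ct^{1/p}(\log t)^{1-2/p}\quad(2\le p\le\infty),\qquad \|\nabla\omega\|_p\le C(p^{3/2}+t^{1/2})\quad(2\le p<\infty).$$

This is Theorem 3.1 of [KW], with their factor $t^\beta$, $\beta\approx0.289$, improved to $\log t$, and with one correction. Their statement bounds the full norm $\|u\|_{H^2}$ by $C(1+t)^{1/2}$, although their proof gives only $\|u\|_2\le C(1+t)$.

The linear rate cannot be improved uniformly on bounded sets of data. To see this, take a nonzero divergence-free $\psi\in C_c^\infty$, and put $\psi^\varepsilon(x)=\varepsilon\psi(\varepsilon x)$, $u_0=0$, $\rho_0=\psi_2^\varepsilon$. Then $\|\psi^\varepsilon\|_2=\|\psi\|_2$ and $\|\nabla\psi^\varepsilon\|_\infty+\|\Delta\psi^\varepsilon\|_2=O(\varepsilon^2)$. On any fixed time interval, testing (1) gives first $(\rho,\psi_2^\varepsilon)=\|\psi_2\|_2^2+O(\varepsilon^2)$ and then $(u,\psi^\varepsilon)=t\|\psi_2\|_2^2+O(\varepsilon^2)$.

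Since $u$ may grow, we need an estimate for $L=\partial_t+u\cdot\nabla-\Delta$ that does not depend on the drift.

**Lemma 4.** *Let $w$ be a finite-energy solution of $Lw=\operatorname{div}F$ on $[s,t]$, with $\|F\|_2+\|F\|_4\le M$ there. Put $\tau=t-s$. Then, for $2\le r<\infty$,*

$$\|w(t)\|_r\le C\tau^{1/r-1/2}\|w(s)\|_2+C_rM\tau^{1/r},\qquad \|w(t)\|_\infty\le C\tau^{-1/2}\|w(s)\|_2+CM\log(2+\tau).$$

*Proof.* By Nash's estimate [N], the propagator of $L$ over a time $\sigma$ maps $L^q$ to $L^r$ with norm at most $C\sigma^{1/r-1/q}$, for $1\le q\le r\le\infty$. Indeed, the drift drops out of the energy identity, so Nash's inequality gives the case $L^1\to L^2$. Duality and interpolation with the $L^q$ contraction property give the rest. This handles the initial value, so assume $w(s)=0$.

For $k\ge1$ put $\tau_k=2^{-k}\tau$. Let $w_k$ be the solution with zero initial value and with $F$ restricted to the times $[t-2\tau_k,t-\tau_k]$. For $q=2,4$, testing with $w_k^{q-1}$ gives $\frac d{dt}\|w_k\|_q^2\le C\|F\|_q^2$. Thus $\|w_k(t-\tau_k)\|_q\le CM\tau_k^{1/2}$, and Nash's estimate gives

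$$\|w_k(t)\|_r\le CM\tau_k^{1/r},\qquad \|w_k(t)\|_\infty\le CM\min(1,\tau_k^{1/4}).$$

Since $w(t)=\sum_kw_k(t)$ in $L^2$, summing proves the lemma. ∎

*Proof of Theorem 3.* The identity (5) gives $\|u\|_2\le C(1+t)$. The facts (F1)–(F4) hold on $\mathbb R^2$, so Section 3 applies on the interval $[0,3]$ and gives (2) and (3) there.

Testing $L\omega=\partial_1\rho$ with $\omega$ gives

$$\|\omega(t)\|_2^2+\int_0^t\|\nabla\omega\|_2^2\,ds\le C(1+t). \tag{12}$$

Lemma 4 with $s=0$ gives, for $t\ge1$,

$$\|\nabla u\|_r\le C_r\|\omega\|_r\le C_rt^{1/r},\qquad \|\omega\|_\infty\le C\log(2+t). \tag{13}$$

Interpolating between $L^2$ and $L^\infty$ gives the bound on $\|\omega\|_p$.

For $\nabla\omega$ we borrow the modified vorticity of [KW]. Let $K$ be the kernel of $\partial_1(1-\Delta)^{-1}$, so that $K$ and $|z||\nabla K(z)|$ are integrable. Put $\zeta=\omega-K*\rho$. Then

$$\begin{aligned}L\zeta=h&:=K*\rho+K*(u\cdot\nabla\rho)-u\cdot\nabla K*\rho\\&\phantom{:}=K*\rho+\int\nabla K(z)\cdot\big(u(x-z)-u(x)\big)\rho(x-z)\,dz.\end{aligned}$$

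By Minkowski's inequality, $\|h\|_q\le C(\|\rho\|_q+\|\nabla u\|_{2q}\|\rho\|_{2q})$. Differentiating the equation gives

$$L\,\partial_j\zeta=\operatorname{div}F,\qquad F=he_j-\zeta\,\partial_ju.$$

By (13), $\|F\|_2+\|F\|_4\le Ct^{1/2}$ on $[1,t]$.

Let $t\ge3$. By (12) there is $s\in[t-2,t-1]$ with $\|\nabla\zeta(s)\|_2\le Ct^{1/2}$. Lemma 4 then gives $\|\nabla\zeta(t)\|_p\le Ct^{1/2}$ for $p=2$ and $p=\infty$, hence for all $p$ in between. The Calderón–Zygmund bound gives $\|\nabla K*\rho\|_p\le Cp\|\rho\|_p\le Cp^{3/2}$. This proves the bound on $\|\nabla\omega\|_p$ and, with $p=2$ and (12), the bound on $\|\nabla u\|_{H^1}$.

Finally, split the Biot–Savart integral for $\nabla u$ at the radii $1/t$ and $t$, as in [BKM]. For $t\ge3$ this gives

$$\|\nabla u\|_\infty\le C\big(t^{-1/2}\|\nabla\omega\|_4+\|\omega\|_\infty\log t+t^{-1}\|\omega\|_2\big)\le C\log^2t.$$

Apply (F3). ∎
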